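\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bh}{\bar h}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gd}{{\mathcal G}_D}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\g}{{\mathbf g}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Honeycomb height fluctuations from an energy estimate}
\author{Claude}
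\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kenyon's theorem on the honeycomb dimer model: if a limit
shape has no facets then, for a family of boundary conditions approximating its wire
frame, the height fluctuations converge to the Gaussian free field in the conformal
structure of the limit shape, and the local statistics are those of the Gibbs measure
with the local slope. The proof rests on an elementary identity for quadratic forms on
the triangular lattice, which gives an $H^1$ estimate for the Kasteleyn operator up to
the boundary. The rest follows by compactness. We use no $T$-graphs, random walks or
spanning trees, and no pointwise asymptotics of the coupling function at large distances.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Dimers and surfaces}

A {\bf dimer covering} of a graph is a perfect matching of its vertices. A covering of
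the honeycomb graph can be drawn as a tiling by lozenges, and the tiling is the picture
of a monotone surface built from unit squares. The surface is recorded by its height
function, which we normalize as follows.

Identify the plane with $\C$, put $e_k=e^{2\pi i(k-1)/3}$ for $k=1,2,3$, and let
$\partial_k$ be the derivative along $e_k$. Area $dx$ is normalized so that the rhombus
spanned by $e_1,e_3$ has area $1$. In the honeycomb of mesh $\eps$, adjacent faces differ
by $\pm\eps e_k$, and we say that the edge between them has {\bf type} $k$. The {\bf height
function} $h$ lives on the faces. It increases by $\one_e-\frac13$ when an edge $e$ of type
$k$ is crossed in the direction $e_k$, where $\one_e$ indicates a dimer on $e$. This is one
third of the height used in \cite{K}.

\subsection{Results}

\subsubsection{Limit shape}

Let $U$ be a smooth Jordan domain and $\gamma$ a smooth closed curve lying over
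$\partial U$, the {\bf wire frame}. The {\bf limit shape} of Cohn, Kenyon and Propp
\cite{CKP} is the function $\bh$ with boundary curve $\gamma$ that minimizes
$$\int_U\sum_{k=1}^3\int_0^{\theta_k}\log(2\sin t)\,dt\,dx,\qquad
\theta_k=\pi p_k,\quad p_k=\tfrac13+\partial_k\bh\ge0 .$$
We work in the setting of \cite{K}: there are no facets, so that $\bh$ is smooth and
$p_1,p_2,p_3>0$ on $\bar U$. The only consequence of minimality that we need is the
Euler--Lagrange equation
\begin{equation}\label{EL}
\sum_{k=1}^3\partial_k\log\sin\theta_k=0 .
\end{equation}

The theorems of \cite{K} concern a graph $\Gd$, made of a piece of the honeycomb and
some extra weighted white vertices along its boundary. In Section~\ref{defs} we define
such graphs directly. Their coverings are surfaces whose boundary heights are fixed up
to $O(1)$, and which are uniformly distributed given those heights. Below, $h$ is the
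height function of a random covering of $\Gd$.

\subsubsection{Local statistics}

Let $\mu_p$ be the ergodic Gibbs measure on coverings of the whole honeycomb in which
edges of type $k$ have probability $p_k$. It is unique by a theorem of Sheffield \cite{Sh}.

\begin{thm}\label{local}
For small $\eps$ the graph $\Gd$ has dimer coverings. As $\eps\to0$, the covering seen
at the lattice scale from any point $x\in U$ converges in law to $\mu_{p(x)}$. Moreover
$\eps\,\E h\to\bh$ uniformly, and the boundary curve of $\eps h$ converges to $\gamma$,
uniformly over all coverings.
\end{thm}

\subsubsection{Fluctuations}

The conformal structure of the limit shape \cite{KO} is given by
$$\Phi=e^{i\theta_2}\frac{\sin\theta_3}{\sin\theta_1},\qquad D_0=\partial_3+\Phi\,\partial_1 .$$
Since $\Im\Phi>0$ and the data are smooth, uniformization provides an
orientation-preserving diffeomorphism $\phi:\bar U\to\bar\D$ with $D_0\phi=0$.

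\begin{thm}\label{main}
As $\eps\to0$, the field $\sqrt\pi\,(h-\E h)$ converges weakly to the pull-back under
$\phi$ of the Gaussian free field on $\D$.
\end{thm}

These are Theorems 1.2 and 1.4 of \cite{K}, whose precise forms, for $\Gd$, are in
Sections 6 and 7 there. (We cite the numbering of the arXiv version.) Three points of
comparison should be made.
\begin{itemize}
\item We center $h$ at its mean. This is what the moment computation in \cite{K} does,
although the statement there writes $\bh$ for the centering. Our constant $\sqrt\pi$ agrees
with \cite{CLR} and differs by a factor $2$ from the one printed in \cite{K}.
\item The boundary weights of \cite{K} come from a formula that is singular at one point
of $\partial U$. We use weights that are regular everywhere. Section~\ref{Tgraph} shows that
both theorems also hold with the weights of \cite{K}, regularized on a vanishing arc around
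that point.
\item As in \cite{K}, the boundary conditions are special. We do not treat a lattice wire
frame prescribed in advance.
\end{itemize}

Kenyon's argument embeds the graph as a $T$-graph and expands the Green's function of a
directed random walk on it. Laslier \cite{Las} reports an error in a key estimate of that
argument, and proves convergence of the fluctuations for uniform coverings of suitably
chosen subgraphs, which differ from $\Gd$. He constructs $T$-graphs to higher accuracy,
proves an invariance principle for their walks, and applies the theorem of Berestycki,
Laslier and Ray \cite{BLR} on the winding of spanning trees. Chelkak, Laslier and Russkikh
\cite{CLR} give a general criterion for convergence, which takes bounds on the coupling
function and on boundary correlations as hypotheses. Polygonal domains, which do have
facets, are treated by Petrov \cite{Pet} and Huang \cite{Hu}. Aggarwal \cite{Agg} obtains
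the local statistics for general boundary conditions.

We borrow several ideas. The gauge and the plane wave $F$ below are the leading term of
the gauge function of \cite{K}, and the boundary conditions are modelled on those of
\cite{K}. The view of the honeycomb operator as a Cauchy--Riemann operator on triangles,
whose conjugate lives on the triangles of the other orientation, is due to Dynnikov and
Novikov \cite{DN}. Our amplitudes resemble the complex values of t-holomorphic functions in
\cite{CLR}. The energy estimate imitates the usual one for Dirac operators with infinite
mass boundary conditions; see \cite{BFSV}. Dub\'edat \cite{Dub} studied dimer heights through
determinants of perturbed Cauchy--Riemann operators, and commutator formulas for linear
statistics are familiar from \cite{Sos,BD}. What appears to be new is the discrete estimate
for curved limit shapes and these boundary conditions, and the fact that it suffices.

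\subsection{The Gaussian free field}

The pull-back of the Gaussian free field on $\D$ is the centered Gaussian field on $U$
with covariance
$$G(x,y)=-\frac1{2\pi}\log\left|\frac{\phi(x)-\phi(y)}{1-\phi(x)\overline{\phi(y)}}\right| .$$
Thus Theorem~\ref{main} says that for every real $\psi\in C^\infty(\bar U)$ the sum over
faces
$$X_\psi=\eps^2\sum_z\psi(z)\bigl(h(z)-\E h(z)\bigr)$$
converges in law to a centered Gaussian of variance
$\frac1\pi\iint\psi(x)\psi(y)G(x,y)\,dx\,dy$. Joint convergence for several test functions
follows by linearity.

\subsection{Proof outline}

\begin{enumerate}
\item By (\ref{EL}), the Kasteleyn operator $K$ can be put in a gauge in which it almost
annihilates a plane wave $F$ of modulus one (Section~\ref{defs}).
\item We write a function on white vertices as $Ff^++\bar Ff^-$. A discrete version of
Green's formula for $\int|\partial f|^2-|\bar\partial f|^2$ bounds $f^\pm$ in $H^1$, because
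the boundary term has the right sign (Section~\ref{energy}).
\item By Rellich's theorem, $\eps K^{-1}$ converges in operator norm to the inverse of a
$\bar\partial$ problem on the disk. The local statistics follow (Section~\ref{coupling}).
\item The Laplace transform of $X_\psi$ is, up to a negligible change in $X_\psi$, a
determinant. The limiting operator in it has spectrum $\{0\}$, so only two traces survive
and the limit is Gaussian. The variance is the trace of a squared commutator
(Section~\ref{free}).
\end{enumerate}

\section{Definitions}\label{defs}

Throughout, $\eps$ is small and $c,C$ are positive constants independent of $\eps$. Smooth
functions on $\bar U$ are extended smoothly to a fixed neighborhood $U'$, on which the
$p_k$ remain bounded below.

\subsection{Graphs}

Let $\T=\eps(\Z e_1+\Z e_2)$ be the triangular lattice, with each edge directed along one
of $e_1,e_2,e_3$. Every triangle is a directed cycle, counterclockwise if it points up and
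clockwise if it points down. The points of $\T$ are the white vertices of the honeycomb.
A black vertex sits at the center of each downward triangle and is joined to its corners.
We label it by the lowest corner $b$. Its white neighbors are then $b$, $b-\eps e_3$,
$b+\eps e_2$, along edges of types $1,2,3$. The neighbor of type $k$ is the corner opposite
the side parallel to $e_k$.

Let $\Omega$ be a closed simple lattice polygon that approximates $U$ in this sense:
there is a homeomorphism $\bar U\to\Omega$, bi-Lipschitz with constant $C$, that moves
points by at most $C\eps$. The Sobolev and trace inequalities then hold on $\Omega$ with
uniform constants.

Such polygons exist. From each lattice point near $\partial U$, take a step that makes an
angle between $10^\circ$ and $70^\circ$ with the counterclockwise tangent and leans toward
$\partial U$. This rule preserves the set of points within $2\eps$ of $\partial U$, and any
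periodic orbit is a Lipschitz graph over $\partial U$.

Let $W$ be the set of lattice points of $\Omega$, and $B\subset W$ the set of labels of its
downward triangles. List the boundary points counterclockwise as $w_j$, $j\in\Z$, with
period $N=O(\eps^{-1})$. The step from $w_j$ to $w_{j+1}$ is {\bf forward} if it follows the
direction of its edge, and {\bf backward} otherwise. The triangle of $\Omega$ along a
forward step points up; along a backward step it points down.

\subsection{Gauge and plane wave}

Since $\partial_1+\partial_2+\partial_3=0$, equation (\ref{EL}) is the condition for the
existence of a function $\rho$ on $\bar U$ with
$$\partial_2\rho=\log\frac{\sin\theta_3}{\sin\theta_1},\qquad
\partial_3\rho=\log\frac{\sin\theta_1}{\sin\theta_2}.$$
For $b\in B$ adjacent to $w\in W$ put $K(b,w)=e^{(\rho(w)-\rho(b))/\eps}$, and put $K(b,w)=0$
for other pairs. These weights are gauge equivalent to constant weights. They equal $1$ on
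edges of type $1$, and
\begin{equation}\label{weights}
K(b,w)=\frac{\sin\theta_k(b)}{\sin\theta_1(b)}+O(\eps)\quad\text{on edges of type }k .
\end{equation}

Give each directed edge $xy$ of $\T$ the angle
$$\theta(xy)=\frac\pi3+\frac\pi\eps\bigl(\bh(y)-\bh(x)\bigr).$$
It equals $\theta_k(x)+O(\eps)$ if the edge has direction $e_k$. The three angles of any
triangle add up to exactly $\pi$. Hence there is a function $F$ of modulus one on
$\T\cap U'$ with
\begin{equation}\label{F}
F(y)=-e^{i\theta(xy)}F(x)\quad\text{for every directed edge }xy .
\end{equation}

\subsection{Boundary behavior}\label{boundary}

Fix any smooth multivalued real function $\beta$ on $\partial U$ that decreases by $\pi$ in
one counterclockwise turn, for instance $-\frac12\arg\phi$. Let $\beta_j$ be its value at
the point nearest $w_j$, continued along the boundary. Put $\delta_j=\theta(w_jw_{j+1})$ at
a forward step and $\delta_j=\pi-\theta(w_{j+1}w_j)$ at a backward step. Define
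\begin{equation}\label{lift}
\vartheta_0=\arg F(w_0)+\beta_0,\qquad
\vartheta_{j+1}=\vartheta_j+\delta_j+\beta_{j+1}-\beta_j .
\end{equation}
By (\ref{F}) we have $F(w_j)e^{i\beta_j}=\omega_je^{i\vartheta_j}$, where the sign
$\omega_j=\pm1$ changes exactly at the forward steps. Set
$$\alpha_j=\Im\bigl(F(w_j)e^{i\beta_j}\bigr)=\omega_j\sin\vartheta_j .$$

A {\bf run} is a maximal string of consecutive $w_j$ on which $\lfloor\vartheta_j/\pi\rfloor$
is constant. The increments of $\vartheta_j$ lie in $[c,\pi-c]$. So runs have bounded length,
and the first or second vertex of each run has $|\alpha_j|\ge\sin(c/2)$.

Suppose that the boundary has $N_+$ forward and $N_-$ backward steps, and that $\Omega$ has
$I$ interior points and $A$ upward triangles. Euler's formula gives $A+|B|=2I+N-2$, and
counting interior edges gives $3A-N_+=3|B|-N_-$. Therefore
\begin{equation}\label{count}
|B|-I=\frac{N_++2N_-}3-1=\frac{\vartheta_{j+N}-\vartheta_j}\pi .
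\end{equation}
So the runs are $N$-periodic, and there are $|B|-I$ of them.

The graph $\Gd$ is obtained from the honeycomb graph on $B$ and $W$ by gluing the vertices
of each run into a single white vertex. The edge $bw$ has weight $K(b,w)$ if $w$ is
interior, and $|\alpha_j|K(b,w_j)$ if $w=w_j$. A dimer covering is given probability
proportional to the product of its weights. It uses exactly one $w_j$ from each run, and it
is uniform given these choices.

\subsection{Heights}\label{heights}

The honeycomb edges cut $\Omega$ into {\bf faces}: one around each upward triangle, and one
along each backward step. We identify a face with any point in it. The height function is
well defined on the faces, since its increments add up to zero around each black vertex and
each interior white vertex.

As we move along the boundary past $w_j$, the height changes by a deterministic amount plus
the indicator that $w_j$ is used. Its change along a whole run is therefore deterministic.
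We normalize $h=\bh/\eps$ at one face lying between two runs. Then at any boundary face,
$h-\E h$ is a sum of boundedly many terms $\one_e-\E\one_e$ with $e$ within $O(\eps)$ of
that face.

\subsection{Kasteleyn matrices}

Let
$$\V=\{v\in\C^W:\ v(w_j)=s_j\alpha_j\text{ for all }j,\text{ with }s_j\text{ constant along each run}\}.$$
The $s_j$ are determined by $v$, and $\dim\V=|B|$ by (\ref{count}). We regard $K$ as an
operator $\V\to\C^B$. If it is invertible, $K^{-1}(w,b)$ denotes the value at $w\in W$ of
the preimage of the indicator function of $b$.

\begin{lemma}
If $K:\V\to\C^B$ is invertible, then $\Gd$ has coverings of positive weight, and distinct
edges $b_1w^1,\dots,b_nw^n$ all carry dimers with probability
\begin{equation}\label{det}
\det\bigl(K(b_i,w^i)K^{-1}(w^i,b_l)\bigr)_{1\le i,l\le n}.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates given by the interior values and the $s_j$, the operator $K$ is the
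weighted adjacency matrix of $\Gd$, with the sign of $\alpha_j$ attached to the edges at
$w_j$. Within a run this sign changes exactly at the forward steps. (If $\alpha_j=0$, we
choose its sign by this rule.)

We obtain a plane drawing of $\Gd$ by contracting the boundary steps inside runs. Its
bounded faces are the faces that contain no step between two runs. The face around an
upward triangle with $r$ contracted sides has length $6-2r$ and sign product $(-1)^r$. The
face along a backward step has length $2$ and sign product $1$. So every bounded face of
length $2\ell$ has sign product $(-1)^{\ell+1}$. This is Kasteleyn's condition \cite{Kast}.
Under it the determinant is $\pm$ the partition function, and edge probabilities are given
by minors of the inverse \cite{K97}. Absorbing the factors $\alpha_j$ into the rows of the
inverse gives (\ref{det}).
\end{proof}

We also use the whole-plane version of (\ref{det}) from \cite{KOS}. Let $K_0$ be the
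adjacency operator of the infinite honeycomb, with constant weight
$\sin\pi p_k/\sin\pi p_1$ on edges of type $k$. It has an inverse kernel satisfying
\begin{equation}\label{plane}
|K_0^{-1}(w,b)|\le C\,(1+|w-b|/\eps)^{-1},
\end{equation}
and (\ref{det}) with $K_0$ in place of $K$ gives the edge probabilities of $\mu_p$.

\section{The energy estimate}\label{energy}

For a function $v$ on $W$ or $B$, let $|v|_2$ be its $\ell^2$ norm and $\|v\|=\eps|v|_2$.
Put $L=\eps^{-1}K$, so that $\|Lv\|=|Kv|_2$.

\subsection{Amplitudes}

Let $v\in\V$ and let $e=xy$ be a lattice edge of $\Omega$. Since $F(y)/F(x)$ stays away from
the real axis, there is a unique pair $\f_e=(f_e^+,f_e^-)\in\C^2$ such that
$v=Ff_e^++\bar Ff_e^-$ at both $x$ and $y$, and $|\f_e|\le C(|v(x)|+|v(y)|)$. For each
$x\in W$ fix an edge $e$ of $\Omega$ at $x$, taking $w_jw_{j+1}$ when $x=w_j$. Put
$\f(x)=\f_e$ and interpolate affinely on triangles. We call $\f=(f^+,f^-)$ the
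{\bf amplitude} of $v$. It depends linearly on $v$, and
\begin{equation}\label{amp}
v=Ff^++\bar Ff^-\ \text{ on }W,\qquad c\|v\|\le\|\f\|_{L^2(\Omega)}\le C\|v\| .
\end{equation}
Let $\Lambda=-e^{-2i\beta}$. This is a smooth function on $\partial U$, of modulus one and
winding number one. Write $\Lambda_j=-e^{-2i\beta_j}$.

\begin{thm}\label{est}
For every $v\in\V$,
$$\|\nabla\f\|_{L^2(\Omega)}^2+\sum_{j=1}^N\bigl|f^-(w_j)-\Lambda_jf^+(w_j)\bigr|^2
\le C\bigl(\|Lv\|^2+\|v\|^2\bigr).$$
\end{thm}

The space $\V$ is closed under conjugation, so it is enough to consider real $v$. In that
case $f^-=\overline{f^+}$.

\subsection{A sum over triangles}

Let $\Delta$ be a triangle of either orientation. Let $\tau_1,\tau_2,\tau_3$ be the angles
$\theta(e)$ of its sides, and $v_1,v_2,v_3$ the values of $v$ at the opposite corners. Define
$$Q_\Delta=\frac{(v_1\sin\tau_1+v_2\sin\tau_2+v_3\sin\tau_3)^2}{\sin\tau_1\sin\tau_2\sin\tau_3}.$$
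For each boundary step define
$$E_j=-(s_{j+1}-s_j)^2\,\frac{\sin\vartheta_j\,\sin\vartheta_{j+1}}{\sin(\vartheta_{j+1}-\vartheta_j)} .$$
Inside a run $s_{j+1}=s_j$, and between two runs $\sin\vartheta_j\sin\vartheta_{j+1}\le0$.
Hence $E_j\ge0$. This is the property for which the runs are designed.

\begin{lemma}\label{identity}
For real $v\in\V$, with sums over the triangles of $\Omega$,
$$\sum_{\Delta\ \mathrm{up}}Q_\Delta+\sum_{j=1}^NE_j
=\sum_{\Delta\ \mathrm{down}}Q_\Delta+O\Bigl(\eps\sum_{j=1}^Nv(w_j)^2\Bigr).$$
\end{lemma}

\begin{proof}
Since $\tau_1+\tau_2+\tau_3=\pi$, we have
$\sin\tau_1/(\sin\tau_2\sin\tau_3)=\cot\tau_2+\cot\tau_3$, and similarly for the other
indices. Expanding the square shows that $Q_\Delta$ is the sum, over the three sides $e=xy$
of $\Delta$, of
$$q_e=\frac{(v(x)^2+v(y)^2)\cos\theta(e)+2v(x)v(y)}{\sin\theta(e)} .$$
Each interior edge lies on one triangle of each orientation. So
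$\sum_{\rm up}Q_\Delta-\sum_{\rm down}Q_\Delta$ is the sum of $q_e$ over the forward steps
minus its sum over the backward steps. Put $y_j=\omega_jv(w_j)=s_j\sin\vartheta_j$. In both
cases step $j$ contributes
$$\frac{(y_j^2+y_{j+1}^2)\cos\delta_j-2y_jy_{j+1}}{\sin\delta_j}.$$
Replace $\delta_j$ by $\vartheta_{j+1}-\vartheta_j$, at a cost $O(\eps)(y_j^2+y_{j+1}^2)$.
By the addition formula for the sine, the result is
$$-E_j+s_{j+1}^2\sin\vartheta_{j+1}\cos\vartheta_{j+1}-s_j^2\sin\vartheta_j\cos\vartheta_j .$$
The last two terms telescope around the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
Let $S=\sum_\Delta Q_\Delta+\sum_jE_j$, the first sum being over all triangles of $\Omega$.

\emph{The sum $S$ controls the gradient.} By (\ref{F}), the linear form
$\sum_kv_k\sin\tau_k$ vanishes for $v=F$ and for $v=\bar F$, since
$\sin\tau_1=e^{i\tau_3}\sin\tau_2+e^{-i\tau_2}\sin\tau_3$. Let $e$ be a side of $\Delta$.
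The function $v-Ff_e^+-\bar Ff_e^-$ vanishes at the ends of $e$, so its value at the third
corner is $O(Q_\Delta^{1/2})$. It follows that $|\f_e-\f_{e'}|^2\le CQ_\Delta$ for any two
sides $e,e'$ of $\Delta$. The triangles of $\Omega$ at a vertex form a fan, so
$$\|\nabla\f\|_{L^2(\Omega)}^2\le CS .$$

\emph{It also controls the boundary term.} Put $g=2ie^{-i\beta_j}f^+(w_j)$, so that
$|\Im g|=|f^-(w_j)-\Lambda_jf^+(w_j)|$. The two equations defining $\f(w_j)$ read
$$\Im(e^{i\vartheta_j}g)=s_j\sin\vartheta_j,\qquad
\Im(e^{i\vartheta_{j+1}}g)=s_{j+1}\sin\vartheta_{j+1}+O(\eps|g|).$$
Eliminating $\Re g$ gives
$$\sin(\vartheta_{j+1}-\vartheta_j)\,\Im g
=(s_j-s_{j+1})\sin\vartheta_j\sin\vartheta_{j+1}+O(\eps|g|).$$
Hence $|\Im g|^2\le CE_j+C\eps^2|g|^2$, and the sum in the theorem is at most $CS+C\|v\|^2$.

\emph{It remains to bound $S$.} For the downward triangle labelled $b$, (\ref{weights}) gives
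$Q_\Delta\le C(Kv)(b)^2+C\eps^2(v_1^2+v_2^2+v_3^2)$. By Lemma~\ref{identity},
$$S\le C\bigl(\|Lv\|^2+\|v\|^2+\|\f\|_{L^2(\partial\Omega)}^2\bigr).$$
For any $\kappa>0$, the trace inequality bounds the last term by
$\kappa\|\nabla\f\|_{L^2(\Omega)}^2+C_\kappa\|\f\|_{L^2(\Omega)}^2\le C\kappa S+C'_\kappa\|v\|^2$.
Take $\kappa$ small and absorb the multiple of $S$ into the left side.
\end{proof}

\section{Asymptotic coupling function}\label{coupling}

\subsection{The continuous problem}

For $k=2,3$ let $Z_k(b)=K(b,w)F(w)/F(b)$, where $w$ is the neighbor of $b$ of type $k$.
These are smooth functions of $(b,\eps)$, and at $\eps=0$ they equal $\Phi-1$ and $-\Phi$
respectively. So $1+Z_2+Z_3=\eps V+O(\eps^2)$ for some $V\in C^\infty(\bar U)$, which we never
need to compute. Put $D=D_0+V$. For $\varphi\in C_c^\infty(U)$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{split}
F(w)\sum_bL(b,w)\bar F(b)\varphi(b)
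&=\eps^{-1}\bigl[\varphi(w)+(Z_2\varphi)(w+\eps e_3)+(Z_3\varphi)(w-\eps e_2)\bigr]\\
&=D^t\varphi(w)+O(\eps),
\end{split}
\end{equation}
where $D^t\varphi=-\partial_3\varphi-\partial_1(\Phi\varphi)+V\varphi$ is the transpose of $D$.
Let $\bar D$ be $D$ with conjugated coefficients. The limiting problem is
\begin{equation}\label{bvp}
Df^+=g^+,\quad\bar Df^-=g^-\ \text{ in }U,\qquad f^-=\Lambda f^+\ \text{ on }\partial U .
\end{equation}

In the coordinate $\zeta=\phi(x)$ we have
$D_0=2i\,\Im\Phi\;\overline{\partial_1\phi}\;\partial_{\bar\zeta}$, and Euclidean area on the disk
is $|\partial_1\phi|^2\,\Im\Phi\,dx$. In particular, for smooth data we can solve
\begin{equation}\label{dbar}
D_0\chi=s\ \text{ in }U,\qquad\Im\chi=r\ \text{ on }\partial U,
\end{equation}
with $\chi\in C^\infty(\bar U)$: take any smooth solution of the first equation and add a
holomorphic function of $\zeta$.

Since $\Lambda/\phi$ has winding number zero on $\partial U$, it equals $e^{-2ir}$ for a smooth
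real $r$. Solve (\ref{dbar}) with this $r$ and $s=-V$, and put $m=e^\chi$. Then $Dm=0$, and
$\bar m/m=\Lambda/\phi$ on $\partial U$. With $n=\partial_1\phi/(2\pi i\,m)$, define
\begin{equation}\label{kernel}
k_1(x,y)=\frac{m(x)n(y)}{\phi(x)-\phi(y)},\quad
k_2(x,y)=\frac{m(x)\overline{n(y)}}{1-\phi(x)\overline{\phi(y)}},\quad
\cR(x,y)=\begin{pmatrix}k_1&k_2\\ \bar k_2&\bar k_1\end{pmatrix}.
\end{equation}
Let $\cR$ also denote the integral operator with this kernel.

\begin{lemma}\label{cont}
For $\g\in L^2(U)^2$, problem (\ref{bvp}) has the unique solution $\f=\cR\g$ in $H^1(U)^2$.
The operator $\cR$ is compact on $L^2(U)^2$. For every real $a\in C^\infty(\bar U)$, the
operator $a\cR$ has spectral radius zero.
\end{lemma}

\begin{proof}
Substituting $f^+=mu^+$ and $f^-=\bar mu^-$ turns (\ref{bvp}) into the problem
$\partial_{\bar\zeta}u^+=s^+$, $\partial_\zeta u^-=s^-$ on $\D$, with $u^-=\zeta u^+$ on the
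circle. If $s^\pm=0$, then on the circle $\zeta u^+$ has only positive frequencies and $u^-$
has none, so both vanish. A solution for general $s^\pm$ is
$$u^+(\zeta)=\frac1\pi\int_\D\Bigl(\frac{s^+(\eta)}{\zeta-\eta}+\frac{s^-(\eta)}{1-\zeta\bar\eta}\Bigr)dA(\eta),\qquad
u^-(\zeta)=\frac1\pi\int_\D\Bigl(\frac{s^+(\eta)}{1-\bar\zeta\eta}+\frac{s^-(\eta)}{\bar\zeta-\bar\eta}\Bigr)dA(\eta).$$
Changing variables gives (\ref{kernel}). These integrals map $L^2$ boundedly into $H^1$,
because the Beurling transform and the Bergman projection are bounded on $L^2$. So $\cR$ is
compact.

If $a\cR$ had an eigenvalue $1/\lambda$, then (\ref{bvp}) would have a nonzero solution with
$\g=\lambda a\f$. Solve (\ref{dbar}) with $s=a$ and $r=0$. Since $\chi=\bar\chi$ on
$\partial U$, the pair $(e^{-\lambda\chi}f^+,e^{-\lambda\bar\chi}f^-)$ solves (\ref{bvp}) with
$\g=0$. This contradicts uniqueness.
\end{proof}

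\subsection{Convergence of $K^{-1}$}

We identify a function on $W$ or $B$ with the step function that takes its value at $x$ on
the rhombus $x+[0,\eps)e_1+[0,\eps)e_3$, and is zero elsewhere. Then $\|\cdot\|$ is the norm of
$L^2(U')$. Functions on $U$ are extended by zero, and $F$ becomes a step function on $U'$.
Define
$$J\f=Ff^++\bar Ff^-,\qquad\text{so that}\qquad J^*u=(\bar Fu,Fu).$$
By (\ref{F}), $F^2(x)=\bigl(F^2(x+\eps e_1)-F^2(x)\bigr)/(e^{2i\theta_1(x)}-1)+O(\eps)$.
Summation by parts shows that $F^2\to0$ weakly, and hence
\begin{equation}\label{JJ}
J^*J\to1\quad\text{in the weak operator topology.}
\end{equation}

\begin{lemma}\label{compact}
Let $v_\eps\in\V$ along a sequence $\eps\to0$. Suppose that $\|v_\eps\|+\|Lv_\eps\|$ is
bounded and that $J^*Lv_\eps\to\g$ weakly in $L^2(U)^2$. Then $\|v_\eps-J\cR\g\|\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Pull the amplitudes
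back from $\Omega$ to $U$. By Theorem~\ref{est} they are bounded in $H^1(U)^2$, so a
subsequence converges to some $\f\in H^1(U)^2$, strongly in $L^2(U)$ and in $L^2(\partial U)$.
The boundary term in Theorem~\ref{est} shows that $f^--\Lambda f^+$ is $O(\eps^{1/2})$ in
$L^2(\partial U)$ before the limit, so it vanishes in the limit.

The step function of an amplitude differs from its pull-back by $o(1)$ in $L^2$. Indeed, the
difference is $O(\eps)$ in $L^2$ where both are defined, by the gradient bound, and the
remaining set has area $O(\eps)$ while both functions are bounded in $L^4$. So (\ref{amp})
gives $\|v_\eps-J\f\|\to0$.

For $\varphi\in C_c^\infty(U)$, (\ref{taylor}) and (\ref{JJ}) now give
$$\int g^+\varphi=\lim\int(Lv_\eps)\bar F\varphi=\lim\int v_\eps\bar F\,D^t\varphi=\int f^+D^t\varphi .$$
Thus $Df^+=g^+$. The conjugate of (\ref{taylor}) gives $\bar Df^-=g^-$ in the same way.
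By Lemma~\ref{cont}, $\f=\cR\g$.
\end{proof}

Write $\sigma_n(A)$ for the $n$th singular value of an operator $A$. We will use the
following standard inequalities \cite[Chapter 1]{Si}:
$\sigma_{2n-1}(A+A')\le\sigma_n(A)+\sigma_n(A')$,
$\sigma_{2n-1}(AA')\le\sigma_n(A)\sigma_n(A')$, and Weyl's inequality
$\sum|\lambda_n|^p\le\sum\sigma_n(A)^p$ for the eigenvalues $\lambda_n$ of $A$ and $p\ge1$.

\begin{thm}\label{Kinv}
For small $\eps$, the operator $K:\V\to\C^B$ is invertible. Let $R=\eps K^{-1}$, extended by
zero on the orthogonal complement in $L^2(U')$ of the step functions on $B$. Then:
\begin{enumerate}
\item[(a)] $\|R-J\cR J^*\|\to0$ in operator norm;
\item[(b)] $\sigma_n(R)\le Cn^{-1/2}$ for all $n$;
\item[(c)] $\sum_b|K^{-1}(w,b)|^2\le C\eps^{-1/4}$ for every $w\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{compact} with $\g=0$ rules out a sequence with $\|v_\eps\|=1$ and
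$\|Lv_\eps\|\to0$. So $\|v\|\le C\|Lv\|$ for small $\eps$, and $K$ is invertible because
$\dim\V=|B|$. Theorem~\ref{est} then gives
\begin{equation}\label{H1}
\|\f\|_{H^1(\Omega)}\le C\|Lv\|=C|Kv|_2\qquad(v\in\V).
\end{equation}

(a) Let $u_\eps$ be bounded in $L^2(U')$, and pass to a subsequence along which
$J^*u_\eps\to\g$ weakly. Projecting $u_\eps$ onto the step functions on $B$ does not change this
limit on $U$, since the projection commutes with $F$. So $\|Ru_\eps-J\cR\g\|\to0$ by
Lemma~\ref{compact}. Also $\cR J^*u_\eps\to\cR\g$ strongly, since $\cR$ is compact. Hence
$\|(R-J\cR J^*)u_\eps\|\to0$. As $u_\eps$ was arbitrary, this is convergence in norm.

(b) This follows from (\ref{amp}) and (\ref{H1}), because the inclusion
$H^1(U)\subset L^2(U)$ has singular values $O(n^{-1/2})$.

(c) By the embedding $H^1\subset L^{16}$ and (\ref{H1}),
$|v(w)|\le C\eps^{-1/8}\|\f\|_{L^{16}(\Omega)}\le C\eps^{-1/8}|Kv|_2$.
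Apply this to $v=K^{-1}u$ and maximize over $|u|_2=1$.
\end{proof}

\subsection{Values near the diagonal}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $x\in U$, let $K_0$ be the whole-plane operator with densities $p(x)$, and let $w,b$ lie
within $O(\eps)$ of $x$. Let $\chi$ be a cutoff with Lipschitz constant $\eps^{-1/2}$, equal
to $1$ within $\eps^{1/2}$ of $x$ and to $0$ beyond distance $2\eps^{1/2}$. The function
$v=\chi K_0^{-1}(\cdot,b)$ belongs to $\V$.

On the support of $v$ we have $K=K_0+O(\eps^{1/2})$, and $\chi$ varies by $O(\eps^{1/2})$ per
lattice step. So $Kv$ is the indicator function of $b$ plus an error $r$, and (\ref{plane})
gives $|r|_2^2\le C\eps\log(1/\eps)$. By Theorem~\ref{Kinv}(c),
$$K_0^{-1}(w,b)-K^{-1}(w,b)=(K^{-1}r)(w)=O\bigl(\eps^{3/8}\log^{1/2}(1/\eps)\bigr).$$
The determinants (\ref{det}) therefore converge to those of $\mu_{p(x)}$.

In particular an edge of type $k$ near $x$ has probability $p_k(x)+o(1)$. The functions
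$\eps\,\E h$ are uniformly Lipschitz, so every subsequential limit has the same gradient as
$\bh$, and it equals $\bh$ by our normalization. Finally $h-\E h=O(1)$ on the boundary faces,
by Section~\ref{heights}.
\end{proof}

\section{The free field limit}\label{free}

Let $\xi_b$ indicate a dimer on the edge of type $1$ at $b\in B$. This edge has weight $1$
and its white end is the label $b$. By (\ref{det}), the $\xi_b$ form a determinantal process
with kernel $P(b,b')=K^{-1}(b,b')$. Put $T=\eps P$. This is $R$ followed by restriction to
$B$, and the restriction converges strongly to multiplication by the indicator of $U$. Since
$\cR$ is compact, parts (a) and (b) of Theorem~\ref{Kinv} hold for $T$ as well. For a real
$a\in C^\infty(\bar U)$ let
$$Y_a=\eps\sum_{b\in B}a(b)(\xi_b-\E\xi_b).$$

\begin{thm}\label{three}
As $\eps\to0$:
\begin{enumerate}
\item[(i)] $\Var(Y_a+X_{\partial_1a})=O(\eps^{3/4})$;
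\item[(ii)] $\Var Y_a\to\frac1\pi\iint\partial_1a(x)\,\partial_1a(y)\,G(x,y)\,dx\,dy$;
\item[(iii)] $\log\E e^{tY_a}=\frac12t^2\Var Y_a+o(1)$ for every real $t$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} follows at once. Given $\psi$, extend it smoothly to the plane and choose
$a$ with $\partial_1a=-\psi$. By (ii) and (iii), $Y_a$ converges in law to the required
Gaussian, and by (i) so does $X_\psi$. We prove the three parts in turn.

\subsection{Summation by parts}

For distinct edges $e=bw$ and $e'=b'w'$, (\ref{det}) gives
$$\Cov(\one_e,\one_{e'})=-K(b,w)K(b',w')K^{-1}(w,b')K^{-1}(w',b).$$
For real coefficients $A_e$ we have
$$2|A_eA_{e'}K^{-1}(w,b')K^{-1}(w',b)|\le A_e^2K^{-1}(w,b')^2+A_{e'}^2K^{-1}(w',b)^2,$$
so Theorem~\ref{Kinv}(c) yields the crude bound
\begin{equation}\label{crude}
\Var\sum_eA_e\one_e\le C\eps^{-1/4}\sum_eA_e^2 .
\end{equation}

Write $\tilde h=h-\E h$. Then $\xi_b-\E\xi_b$ is the increment of $\tilde h$ from left to right
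across the edge of type $1$ at $b$. Collecting the coefficient of each face, we find
$$Y_a+X_{\partial_1a}=\sum_zO(\eps^3)\,\tilde h(z)+\sum_{z\text{ on the boundary}}O(\eps)\,\tilde h(z),$$
with deterministic coefficients. Each $\tilde h(z)$ is a sum along a path of $O(\eps^{-1})$
edges, so it has variance $O(\eps^{-5/4})$ by (\ref{crude}). The first sum, which has
$O(\eps^{-2})$ terms, thus has variance $O(\eps^{3/4})$. By Section~\ref{heights}, the second sum
involves $O(\eps^{-1})$ edges, with coefficients $O(\eps)$. By (\ref{crude}) its variance is also
$O(\eps^{3/4})$. This proves (i).

\subsection{The variance}

The identity $2a(b)a(b')=a(b)^2+a(b')^2-(a(b)-a(b'))^2$ gives
\begin{align*}
\Var Y_a&=\Cov(Y_{a^2},Y_1)+\frac12\sum_{b,b'}\bigl(a(b)-a(b')\bigr)^2\,T(b,b')T(b',b)\\
&=\Cov(Y_{a^2},Y_1)-\frac12\Tr\,[a,T]^2 .
\end{align*}
Here $\Var Y_1=O(\eps^{3/4})$ by (i), and $\Var Y_{a^2}=O(\eps^{-1/4})$ by (\ref{crude}). So the
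covariance tends to zero.

To control the commutator, let $\hat a$ be a function on $W$ that equals $a$ at interior
vertices, is constant on each run, and satisfies $\hat a=a+O(\eps)$. Multiplication by $\hat a$
preserves $\V$, so
$$aR-Ra=R\,(L\hat a-aL)\,R+(a-\hat a)R .$$
The operator $L\hat a-aL$ is uniformly bounded, and $(a-\hat a)R$ has norm $O(\eps)$ and rank
$O(\eps^{-1})$. By Theorem~\ref{Kinv}(b), it follows that $\sigma_n([a,T])\le C/n$.

The operator $\cS=[a,\cR]$ has a bounded kernel, so it is Hilbert--Schmidt. The difference
$[a,T]-J\cS J^*$ tends to zero in norm, by Theorem~\ref{Kinv}(a). Its singular values are
dominated by a square-summable sequence independent of $\eps$, so it also tends to zero in
Hilbert--Schmidt norm. Approximating $\cS$ by operators of finite rank and using (\ref{JJ}),
we obtain $\Tr(J\cS J^*)^2\to\Tr\cS^2$. Therefore
$$\Var Y_a\to\frac12\iint\bigl(a(x)-a(y)\bigr)^2\,\tr\bigl(\cR(x,y)\cR(y,x)\bigr)\,dx\,dy .$$

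In this trace the factors $m$ cancel, and with them all dependence on $V$ and $\beta$. From
(\ref{kernel}),
\begin{align*}
\tr\bigl(\cR(x,y)\cR(y,x)\bigr)
&=\frac1{2\pi^2}\Re\left(\frac{\partial_1\phi(x)\,\partial_1\phi(y)}{(\phi(x)-\phi(y))^2}
+\frac{\partial_1\phi(x)\,\overline{\partial_1\phi(y)}}{(1-\phi(x)\overline{\phi(y)})^2}\right)\\
&=-\frac1\pi\,\partial_1^x\partial_1^yG(x,y).
\end{align*}
Now integrate by parts, first in $x$ and then in $y$. The functions
$x\mapsto(a(x)-a(y))^2\partial_1^yG(x,y)$ and $y\mapsto(a(x)-a(y))G(x,y)$ are continuous, have
integrable gradients and vanish on $\partial U$, so neither the diagonal nor the boundary
contributes. Since $\partial_1^x\partial_1^y(a(x)-a(y))^2=-2\,\partial_1a(x)\,\partial_1a(y)$, we
get (ii).

\subsection{The Laplace transform}

Fix a real $t$. Expanding the product $\prod_b\bigl(1+(e^{t\eps a(b)}-1)\xi_b\bigr)$ gives
$$\E\exp\Bigl(t\eps\sum_ba(b)\xi_b\Bigr)=\det(1+M),\qquad
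M=(e^{t\eps a}-1)P=\bigl(ta+O(\eps)\bigr)T .$$
By Theorem~\ref{Kinv}(a), (\ref{JJ}) and the compactness of $\cR$, we have
$\|M^k-J(ta\cR)^kJ^*\|\to0$ for each fixed $k$. Since $\|J\|^2=2$, the spectral radius of $M$ is
at most $\bigl(2\|(ta\cR)^k\|\bigr)^{1/k}+o(1)$. Letting $k\to\infty$ and using
Lemma~\ref{cont}, we see that the spectral radius of $M$ tends to zero.

By Weyl's inequality and Theorem~\ref{Kinv}(b), the eigenvalues of $M$ satisfy
$\sum|\lambda_n|^{5/2}\le C$. Hence $\sum|\lambda_n|^3\to0$, and
$$\log\det(1+M)=\Tr M-\tfrac12\Tr M^2+o(1).$$
We have $0\le P(b,b)\le1$, and the squared Hilbert--Schmidt norm of $T$ is $O(\log(1/\eps))$, by
Theorem~\ref{Kinv}(b) and $|B|=O(\eps^{-2})$. So the right side equals
$$t\eps\sum_ba(b)P(b,b)+\frac{t^2}2\Bigl(\eps^2\sum_ba(b)^2P(b,b)-\Tr(aT)^2\Bigr)+o(1).$$
The first term is removed by centering, and the expression in parentheses is $\Var Y_a$. This
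proves (iii), and completes the proof of Theorem~\ref{main}.\hfill$\square$

\section{The $T$-graph boundary}\label{Tgraph}

This section relates our boundary weights to those of \cite{K}. We first show that the
weights can be perturbed.

\begin{lemma}\label{perturb}
Let $\kappa_j,\kappa_j'$ be $N$-periodic real sequences with
$\sum_{j=1}^N(\kappa_j^2+\kappa_j'^2)\le C\eps^{1/2}$. Theorems~\ref{local} and~\ref{main} remain
true if $\vartheta_j$ is replaced by $\vartheta_j+\kappa_j$ in the definition of the runs, and
$\alpha_j$ by $(1+\kappa_j')\,\omega_j\sin(\vartheta_j+\kappa_j)$.
\end{lemma}

\begin{proof}
The count of runs, the description of the boundary heights and formula (\ref{det}) are
unchanged. Besides these, the proofs of the two theorems use only the conclusions of
Theorem~\ref{Kinv}, so we check those for the new space $\V'$.

Index the runs by $\lfloor\vartheta_j/\pi\rfloor$, or its perturbed value, and let
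$\iota:\V\to\V'$ preserve the interior values and the coefficient $s$ of each run. A vertex
$w_j$ can change runs only if its old and new weights are both $O(|\kappa_j|)$. Also
$\max|s_j|\le C\max|v|$. By Theorem~\ref{Kinv}(c),
$$|\iota v-v|_2\le C\eps^{1/4}\max|v|\le C\eps^{1/8}|Kv|_2 .$$
Thus $K\iota K^{-1}=1+O(\eps^{1/8})$ in the $\ell^2$ operator norm. The inverse of $K$ on $\V'$ is
therefore $\bigl(K^{-1}+O(\eps^{1/8})\bigr)\bigl(1+O(\eps^{1/8})\bigr)$. It inherits (a), (b) and
(c), where for (b) we use that its rank is $O(\eps^{-2})$.
\end{proof}

In \cite[\S2.6.2]{K}, the graph $\Gd$ has an extra white vertex for each arc of the boundary of
a $T$-graph between consecutive convex corners. The side of the $T$-graph dual to an edge $bw$
has length proportional to $|\Re\hat F(w)|\,|\hat F(b)|$, where $\hat F$ is the gauge function
of \cite[\S4.2]{K}. An extra vertex thus acts as a string of consecutive white vertices glued
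together, with weights $|\Re\hat F(w)|$. (A black vertex with a single honeycomb neighbor has
degree two in that graph. Contracting it adds the neighbor to the string and does not change
the measure.) Convex corners occur where the argument of $\hat F$, lifted as in (\ref{lift}),
passes a zero of the cosine; compare \cite[\S3.2.3]{K}. So the strings are runs.

After a half-turn of the picture, which matches the two coloring conventions, $\hat F$ on
white vertices is
$$e^{\rho/\eps}\,F\,\sqrt{\partial_1\hat\phi}\,,\qquad \hat\phi=i\,\frac{1+\phi}{1-\phi},$$
up to a constant factor and a correction of first order in $\eps$. The factor $e^{\rho/\eps}$ is
our gauge. The square root has a pole at the boundary point where $\phi=1$, and there the
construction of \cite{K} needs to be regularized. Its argument on $\partial U$, taken modulo
$\pi$, is nevertheless smooth: it is $\frac12\arg(\partial_1\phi/\phi)$ plus a constant. This
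decreases by $\pi$ in one turn, so we may take it, increased by $\pi/2$, as our $\beta$.

At distance $d$ from the pole, the angles and weights of \cite{K} then differ from ours by
perturbations $\kappa_j,\kappa_j'=O(\eps/d)$, apart from a common factor on each run. The sum of
their squares over $d\ge\eps^{1/2}$ is $O(\eps^{1/2})$. Lemma~\ref{perturb} therefore applies to
the boundary that has the weights of \cite{K} for $d\ge\eps^{1/2}$, and those of
Section~\ref{boundary} on the remaining short arc.

\end{document}
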